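\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pac}{P_{ac}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Dispersion on finite metric graphs]{Dispersion for the Schr\"odinger equation on finite metric graphs: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the $L^1\to L^\infty$ dispersion estimate holds on a finite metric graph with infinite edges and arbitrary self-adjoint couplings. It holds if and only if some strip below the real axis contains no resonance. Embedded eigenvalues and a resonance at zero energy are no obstruction. In particular, the theorem of Banica and Ignat on $\delta$ trees is true for all strengths and lengths. For $\delta$-couplings we list the graphs that disperse for all lengths, and we prove that the others do not disperse when the lengths are rationally independent. For generic couplings the estimate fails as soon as there is a finite edge.
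\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the decay of solutions of the linear Schr\"odinger equation on a metric graph made of finitely many edges, some of which are half-lines.

The model is the free equation on the real line. Its group is unitary on $L^2(\R)$ and maps $L^1(\R)$ to $L^\infty(\R)$ with norm $(4\pi|t|)^{-1/2}$. These two facts imply the Strichartz estimates \cite{KT}, on which the Cauchy theory of the nonlinear equation rests.

Throughout, $\Gamma$ is a connected metric graph with finitely many vertices and edges. At least one edge is a half-line; such edges are called \emph{leads}. Loops and multiple edges are allowed, and a \emph{leaf} is a vertex of degree one. The operator $H$ acts as $-\partial_{xx}$ on the edges, with self-adjoint coupling conditions at the vertices, and $\Pac$ is the projection on its absolutely continuous subspace. The question is whether
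\begin{equation}\label{disp}
\|e^{-itH}\Pac u_0\|_{L^\infty(\Gamma)}\leq \frac{C}{\sqrt{|t|}}\,\|u_0\|_{L^1(\Gamma)},\qquad t\neq0 .
\end{equation}
The basic example is the $\delta$-coupling of strength $\alpha(v)\in\R$: the function is continuous at $v$, and its derivatives in the directions of the edges leaving $v$ add up to $\alpha(v)u(v)$. The case $\alpha(v)=0$ is the Kirchhoff coupling. At a leaf we also count the Dirichlet condition as a $\delta$-coupling.

On the line, \eqref{disp} was obtained for one Dirac potential in \cite{AS,DH} and for two in \cite{KSa}. Wave operator bounds for singular potentials are given in \cite{DMW}. Recently Duboscq, Durand-Simonnet and Le Coz \cite{DDL} treated infinitely many Dirac potentials placed at the integers, and their result allows a zero-energy resonance when the strengths decay fast enough.

On star graphs, \eqref{disp} is known for $\delta$ and $\delta'$ couplings \cite{ACFN} and for general couplings \cite{GI}. Banica and Ignat proved it on trees without leaves, first for Kirchhoff couplings \cite{BI1} and then for $\delta$-couplings \cite{BI2}. The main theorem of \cite{BI2} assumes that a certain determinant vanishes at the origin to the least possible order, which excludes a zero-energy resonance. The cases of cycles and of general couplings were raised as open problems in \cite{BI1,Ig}. Ali Mehmeti, Ammari and Nicaise proved \eqref{disp} on the tadpole graph \cite{AAN1}. In \cite{AAN2} they gave sufficient conditions for Kirchhoff couplings, which cover certain graphs with cycles or with commensurable lengths. They left undecided the $Y$-graph and the tadpole with two heads when the two finite lengths are incommensurable.

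Our first result concerns $\delta$-couplings.

\begin{theo}\label{thdelta}
Let $H$ have $\delta$-couplings at all vertices.
\begin{enumerate}
\item Suppose that $\Gamma$ is a tree with at most one leaf, or that $\Gamma$ has no leaf and its only cycle is a loop. Then \eqref{disp} holds for all strengths and all lengths.
\item Suppose that $\Gamma$ is any other graph, and that no vertex has both degree two and strength zero. Then \eqref{disp} fails whenever the lengths of the finite edges are linearly independent over $\mathbb Q$.
\end{enumerate}
\end{theo}

A vertex of degree two and strength zero can be erased without changing $H$, so the assumption in (2) is a normalization. Part (1) removes the hypothesis from the theorem of \cite{BI2}, and in particular covers any finite set of Dirac potentials on the line. On these trees $\Pac$ is the projection off the discrete spectrum used in \cite{BI2}. Part (2) answers the two cases left in \cite{AAN2} in the negative.

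Theorem \ref{thdelta} is deduced from a criterion that applies to every graph and every coupling. A number $k$ with $\Im k<0$ is a \emph{resonance} if $-u''=k^2u$ has a nonzero solution that satisfies the coupling conditions and is a multiple of $e^{ikx}$ on each lead. Real values of $k$ are not counted. We write $\psi_j(x,k)$ for the scattering solution generated by a unit wave coming in along the $j$-th lead. Its amplitudes on the finite edges are obtained from an explicit matrix $\bG(z,h)$ of rational functions, by restriction to a curve that accumulates on a torus $\T^r\times\{0\}$. These objects are defined in \S\ref{prelim}. The main result is the following.

\begin{theo}\label{thmain}
For every graph $\Gamma$ as above and all self-adjoint couplings, the following are equivalent.
\begin{enumerate}
\item[(a)] Estimate \eqref{disp} holds for all $t\neq0$.
\item[(b)] Estimate \eqref{disp} holds for $0<t\leq t_0$, for some $t_0>0$.
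\item[(c)] For some $p\in[1,2)$,
$$\liminf_{t\to+\infty}\ t^{\frac1p-\frac12}\,\|e^{-itH}\Pac\|_{L^p(\Gamma)\to L^{p'}(\Gamma)}<\infty .$$
\item[(d)] The functions $\psi_j(x,k)$ are bounded uniformly in $x\in\Gamma$ and $k>0$.
\item[(e)] For some $\varepsilon>0$ there is no resonance in the strip $-\varepsilon<\Im k<0$.
\item[(f)] The matrix $\bG$ extends holomorphically to a neighbourhood of $\T^r\times\{0\}$.
\end{enumerate}
\end{theo}

No assumption is made on the zero energy or on the point spectrum, which may contain infinitely many embedded eigenvalues. When these conditions hold, \cite{KT} gives the global Strichartz estimates of the line for $e^{-itH}\Pac$.

We record three consequences for other couplings. A coupling is called \emph{scale invariant} if it imposes separate conditions on the values and on the derivatives, as the Kirchhoff, Dirichlet and Neumann conditions do.

\begin{theo}\label{thgen}
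\begin{enumerate}
\item If the couplings are scale invariant and the lengths are commensurable, then \eqref{disp} holds, whatever the graph.
\item Suppose that at each vertex the coupling reads $U'(v)=\Lambda_vU(v)$ with $\Lambda_v$ Hermitian, where $U(v)$ and $U'(v)$ are the vectors of values and derivatives at $v$. If some $\Lambda_v$ has a nonzero entry linking a lead to a finite edge, then for no $t$ is $e^{-itH}\Pac$ bounded from $L^1(\Gamma)$ to $L^\infty(\Gamma)$.
\item Consider on the line finitely many point interactions
$$\binom{u}{u'}(x_j^+)=e^{i\vartheta_j}M_j\binom{u}{u'}(x_j^-),\qquad \vartheta_j\in\R,\quad M_j\in SL_2(\R).$$
Then \eqref{disp} holds if and only if at most one $M_j$ has a nonzero upper right entry. In particular it fails for two $\delta'$ interactions.
\end{enumerate}
\end{theo}

Part (1) overlaps with \cite{AAN2}. If $\Gamma$ has a finite edge, the couplings in (2) form an open dense subset of all self-adjoint couplings. It was suggested in \cite{BI2} that, in the absence of eigenvalues, dispersion might hold generically for general couplings. We shall see in \S\ref{gen} that this is false even on trees.

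The proof of Theorem \ref{thmain} does not compute any determinant. At bounded energies, the spectral theorem forbids real poles of $\psi_j$, and this disposes of the zero energy. At high energies, a Cauchy integral turns a resonance-free strip into analyticity on the torus, even when the determinant vanishes there. For the converse, wave packets on the leads detect resonances close to the real axis.

Several tools come from earlier work. The scattering formalism is that of Kostrykin and Schrader \cite{KS}, and the passage to a torus goes back to Barra and Gaspard \cite{BG}. Almost periodic expansions were used to prove dispersion in \cite{BI1,AAN2}, and the oscillatory integral step is as in \cite{BI2}. Theorem \ref{thdelta} is close in spirit to a dichotomy of Colin de Verdi\`ere and Truc \cite{CT} for Kirchhoff couplings. They show that trees with at most one leaf have a resonance-free strip, while the other graphs, for independent lengths, have resonances on or arbitrarily near the real axis. Here the real ones must be discarded, which is why a single loop changes sides. We borrow from \cite{CT} the first identity of Lemma \ref{resstate}, the support argument of \S\ref{pos}, and the use of lengths $2\pi$ along a cycle. Lemma \ref{orth} is a form of the Fermi golden rule, for which see \cite{LZ}.

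The paper is organized as follows. Section \ref{prelim} sets up the couplings and the scattering solutions. Theorem \ref{thmain} is proved in \S\ref{main} and Theorem \ref{thdelta} in \S\ref{delta}. The Appendix contains the proof of Theorem \ref{thgen}.

\section{Preliminaries on graphs and couplings}\label{prelim}

Let $\Gamma$ have $N\geq1$ leads, identified with $[0,\infty)$, and $m$ finite edges $e$ of lengths $\ell_e$. The union of the finite edges is denoted by $K$. Each finite edge has two ends $b,\bar b$, and each lead has one. For a function $u$ that is locally $H^2$ on each closed edge, let $U,U'\in\C^N\oplus\C^{2m}$ be the vectors of its values and derivatives at the ends, the derivatives pointing into the edges. Scalar products are linear in the first variable.

A self-adjoint coupling at $v$ is a condition $A_vU(v)+B_vU'(v)=0$, with $(A_v,B_v)$ of maximal rank and $A_vB_v^*$ Hermitian \cite{KS}. By \cite[Theorem 1.4.4]{BK}, there is an orthonormal basis in which these conditions read
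\begin{equation}\label{normal}
U_i'=\lambda_iU_i,\qquad \lambda_i\in\R\cup\{\infty\},
\end{equation}
where $\lambda_i=\infty$ means $U_i=0$. The couplings are scale invariant when all $\lambda_i$ are $0$ or $\infty$. Let $\Gamma_R$ be the graph with its leads cut at $x=R\geq0$. If $u$ and $w$ satisfy \eqref{normal}, and $u_j,w_j$ are their restrictions to the $j$-th lead, Green's formula is
\begin{equation}\label{green}
\int_{\Gamma_R}\big(u\,\overline{w''}-u''\,\overline w\big)=\sum_{j=1}^N\big(u_j\overline{w_j'}-u_j'\overline{w_j}\big)(R).
\end{equation}

For $k\neq0$, a solution of $-u''=k^2u$ has the form
\begin{equation}\label{form}
u=c_je^{-ikx}+\beta_je^{ikx}\ \text{ on the $j$-th lead},\qquad u=a_be^{ikx}+a_{\bar b}e^{ik(\ell_e-x)}\ \text{ on } e,
\end{equation}
where $x$ is measured on $e$ from the end $b$. Let $(T(k)a)_b=e^{ik\ell_e}a_{\bar b}$; this is the amplitude arriving at $b$. Let $\sigma(k)$ be the matrix which is diagonal in the basis of \eqref{normal}, with entries $(k-i\lambda_i)/(k+i\lambda_i)$, understood as $-1$ if $\lambda_i=\infty$. It is rational, it is regular and unitary on $\R\cup\{\infty\}$, and its poles are purely imaginary. Away from these poles, \eqref{normal} is equivalent to
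\begin{equation}\label{system}
\binom{\beta}{a}=\sigma(k)\binom{c}{T(k)a},\qquad \sigma=\begin{pmatrix}\sigma_{00}&\sigma_{01}\\ \sigma_{10}&\sigma_{11}\end{pmatrix}.
\end{equation}
We set
\begin{equation}\label{DGS}
D=\det(I-\sigma_{11}T),\qquad G=(I-\sigma_{11}T)^{-1}\sigma_{10},\qquad S=\sigma_{00}+\sigma_{01}TG,
\end{equation}
with $D=1$ if $m=0$. Since $\|\sigma_{11}T\|<1$ when $\Im k=1$ and $\Re k$ is large, $D$ is not identically zero, and $G,S$ are meromorphic on $\C$. Where $D\neq0$, the solution of \eqref{system} is $a=Gc$, $\beta=Sc$. The function $\psi_j(\cdot,k)$ is the solution \eqref{form} for which $c$ is the $j$-th basis vector $\mathbf e_j$. For real $k$ the matrices $\sigma$ and $T$ are unitary, so \eqref{system} gives $|\beta|=|c|$. Hence $S$ has no real pole and is unitary on $\R$.

For $\Re k\neq0$, we have $D(k)=0$ exactly when there is a nonzero solution with $c=0$. This is impossible for $\Im k>0$, because $H$ is self-adjoint. For $\Im k<0$ it means that $k$ is a resonance. The resonances have no finite accumulation point. Moreover $\sigma(-\bar k)=\sigma(k)^*$ and $T(-\bar k)=T(k)^*$, whence $D(-\bar k)=\overline{D(k)}$. Therefore (e) fails if and only if there are resonances
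\begin{equation}\label{seq}
\xi_\nu-i\eta_\nu\quad\text{with}\quad \xi_\nu\to+\infty,\quad \eta_\nu\to0^+ .
\end{equation}

We now introduce the torus $\T^r=\{z\in\C^r:|z_1|=\dots=|z_r|=1\}$. Let $\omega=(\omega_1,\dots,\omega_r)$ be a basis of the additive group generated by the lengths, and write $\ell_e=n_e\cdot\omega$ with $n_e\in\Z^r$. Put $e^{ik\omega}=(e^{ik\omega_1},\dots,e^{ik\omega_r})$; products of such points are taken coordinatewise. By Kronecker's theorem, every point of $\T^r$ is a limit of $e^{ik_\nu\omega}$ with real $k_\nu\to+\infty$.

Let $\bT(z)$ be obtained from $T(k)$ by replacing $e^{ik\ell_e}$ with $z^{n_e}$, and let $\bs(h)=\sigma(1/h)$. Formulas \eqref{DGS} then define rational functions $\bD,\bG,\bS$ of $(z,h)$, with
$$G(k)=\bG(e^{ik\omega},1/k),$$
and likewise for $D$ and $S$. We shall use the following fact:
\begin{equation}\label{line}
\text{for each } z\in\T^r,\text{ the entire function }\kappa\mapsto\bD(ze^{i\kappa\omega},0)\text{ has isolated zeros.}
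\end{equation}
Indeed it does not vanish for $\Im\kappa>0$, where $\|\bT(ze^{i\kappa\omega})\|<1$.

For $z\in\T^r$ and real $h$, choose $\theta_e>0$ with $e^{i\theta_e}=z^{n_e}$. System \eqref{system} with the matrices $\bs(h),\bT(z)$ describes the \emph{model problem}: the equation $-u''=u$ on the same graph, with lengths $\theta_e$ and with each finite $\lambda_i$ replaced by $h\lambda_i$. As $|\beta|=|c|$, the kernel of $I-\bs_{11}(h)\bT(z)$ corresponds to the solutions of the model problem that vanish on all the leads. For $\delta$-couplings the model problem has strengths $h\alpha(v)$, and Dirichlet leaves are unchanged.

\section{Proof of Theorem \ref{thmain}}\label{main}

\subsection{The spectral representation}
For compactly supported $f\in L^2(\Gamma)$, let $\hat f(k)\in\C^N$ have components $\hat f_j(k)=\int_\Gamma f\,\overline{\psi_j(\cdot,k)}$. The following expansion is standard, and we include the short proof.

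\begin{lemma}\label{spectral}
For compactly supported $f,g\in L^2(\Gamma)$ and any bounded Borel function $F$,
\begin{equation}\label{spec}
\langle F(H)\Pac f,g\rangle=\frac1{2\pi}\int_0^\infty F(k^2)\,\langle\hat f(k),\hat g(k)\rangle\,dk .
\end{equation}
In particular $\|\hat f\|_{L^2(0,\infty)}^2\leq2\pi\|f\|_{L^2}^2$.
\end{lemma}

\begin{proof}
For $\Im k>0$ we look for $u=(H-k^2)^{-1}f$ as the sum of a function \eqref{form} with $c=0$ and of the function equal to $\frac{i}{2k}\int e^{ik|x-y|}f(y)\,dy$ on each edge, the integral being over that edge. The latter has boundary data $U'=-ikU$, like an incoming wave. So the coupling conditions give a linear system for $a$ with matrix $I-\sigma_{11}T$, and $u$ continues meromorphically to $k\in\C$. By Stone's formula, outside a countable set the spectral measure of $f$ is carried by $(0,\infty)$ and equals $\frac1\pi\Im\langle u,f\rangle\,2k\,dk$.

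Let $k>0$ and $D(k)\neq0$. Far out on the leads $u_j=\beta_je^{ikx}$ for some $\beta\in\C^N$. Applying \eqref{green} with $R$ large, first to $w=u$ and then to $w=\psi_j$, we get
$$\Im\langle u,f\rangle=k|\beta|^2,\qquad \hat f(k)=-2ik\,S(k)^*\beta .$$
The absolutely continuous part of the measure is therefore $\frac1{2\pi}|\hat f(k)|^2dk$, and \eqref{spec} follows by polarization.
\end{proof}

The next lemma replaces the hypothesis at zero energy made in \cite{BI2}.

\begin{lemma}\label{nopole}
The map $k\mapsto\psi_j(\cdot,k)|_K\in L^\infty(K)$ is holomorphic near every $k_0\geq0$. The matrix $G$ has no pole on $(0,\infty)$.
\end{lemma}

\begin{proof}
The map is meromorphic. Suppose that it has a pole of order $n\geq1$ at $k_0$, with leading coefficient $f\neq0$, and extend $f$ by zero to the leads. Then
$$|\hat f_j(k)|\sim\|f\|_{L^2}^2\,(k-k_0)^{-n}\qquad\text{as }k\to k_0^+,$$
which contradicts $\hat f\in L^2(0,\infty)$. For $k_0>0$ the two exponentials in \eqref{form} are linearly independent on each edge, so the amplitudes are holomorphic as well.
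\end{proof}

\subsection{From the strip to the torus}

\begin{lemma}\label{ef}
Condition {\rm(e)} implies {\rm(f)}.
\end{lemma}

\begin{proof}
By (e), Lemma \ref{nopole} and the absence of zeros of $D$ in the open first quadrant, $G$ is holomorphic in $\{\Re k>0,\ \Im k>-\varepsilon\}$.

Fix $z_0\in\T^r$. By \eqref{line} there is $\rho\in(0,\varepsilon)$ such that $\bD(z_0e^{i\kappa\omega},0)\neq0$ on the circle $|\kappa|=\rho$. By compactness of the circle,
$$\widetilde\bG(z,h)=\frac1{2\pi i}\oint_{|\kappa|=\rho}\bG\Big(ze^{i\kappa\omega},\frac{h}{1+h\kappa}\Big)\frac{d\kappa}{\kappa}$$
is holomorphic on a polydisc $\Omega\times\{|h|<h_1\}$ centred at $(z_0,0)$. If $k>0$ is large and $e^{ik\omega}\in\Omega$, then at the point $(e^{ik\omega},1/k)$ the integrand is $G(k+\kappa)/\kappa$. Cauchy's formula gives $\widetilde\bG(e^{ik\omega},1/k)=G(k)$. Hence the holomorphic matrix
$$E=(I-\bs_{11}\bT)\widetilde\bG-\bs_{10}$$
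vanishes at all these points.

Suppose that $E\not\equiv0$, and write $E=h^nE_1$ with $E_1(\cdot,0)\not\equiv0$. Then $E_1$ vanishes at the same points. Letting $k\to\infty$ and using Kronecker's theorem, we find $E_1(\cdot,0)=0$ on $\Omega\cap\T^r$, and hence on $\Omega$. This is a contradiction. So $E=0$, and $\widetilde\bG=\bG$ wherever $\bD\neq0$. That set is dense, so the local extensions agree on overlaps.
\end{proof}

\subsection{The dispersion estimate}

\begin{lemma}\label{fa}
Condition {\rm(f)} implies {\rm(a)} and {\rm(d)}.
\end{lemma}

\begin{proof}
For an interval $J$ let $\|g\|_J=\|g\|_{L^\infty(J)}+\|g'\|_{L^1(J)}$. This norm is submultiplicative. Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} gives
\begin{equation}\label{vdc}
\Big|\int_Je^{-itk^2+ikX}g(k)\,dk\Big|\leq C|t|^{-1/2}\|g\|_J,
\end{equation}
with $C$ independent of the bounded interval $J$ and of $X\in\R$.

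By (f), $\bG$ and $\bS$ are smooth on $\T^r\times[0,1/k_0]$ for some $k_0>0$. We claim that on each of $J=[0,k_0]$ and $J=[k_0,\infty)$,
\begin{equation}\label{expan}
\psi_j(x,k)=\sum_ng_n(k)e^{ikX_n},\qquad \sum_n\|g_n\|_J\leq C,
\end{equation}
where $g_n$ and $X_n\in\R$ may depend on $x$ and $j$, but $C$ does not.

On $[0,k_0]$ this follows from Lemma \ref{nopole} if $x\in K$, with a single term and $X_n=0$. If $x$ is on a lead, it follows from \eqref{form} and the smoothness of $S$. On $[k_0,\infty)$ we expand $\bG$ in a Fourier series:
$$G(k)=\sum_{n\in\Z^r}G_n(1/k)\,e^{ik\,n\cdot\omega},\qquad\sum_{n\in\Z^r}\|G_n\|_{C^1([0,1/k_0])}<\infty .$$
The same holds for $S$. The change of variable $h=1/k$ preserves the supremum and the total variation, so \eqref{form} again gives \eqref{expan}.

Condition (d) is immediate from \eqref{expan}. By Lemma \ref{spectral}, the operator $e^{-itH}\mathbf 1_{[0,R^2]}(H)\Pac$ has kernel
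$$\frac1{2\pi}\sum_{j=1}^N\int_0^Re^{-itk^2}\psi_j(x,k)\overline{\psi_j(y,k)}\,dk .$$
By \eqref{vdc} and \eqref{expan} this is bounded by $C|t|^{-1/2}$, uniformly in $x,y,R$. Letting $R\to\infty$ gives (a).
\end{proof}

\subsection{Resonant states and large times}
Let $\F g(k)=\int e^{-ikx}g(x)\,dx$. If $g$ is supported on the $j$-th lead, then
\begin{equation}\label{lead}
\hat g(k)=\F g(-k)\,\mathbf e_j+\F g(k)\,S(k)^*\mathbf e_j .
\end{equation}

\begin{lemma}\label{resstate}
Let $k=\xi-i\eta$ be a resonance with $\xi>0$. Let $u$ be a corresponding solution \eqref{form} with $c=0$ and $\|u\|_{L^2(K)}=1$, and let $f=u\mathbf 1_K$. Then $|\beta|^2=2\eta$ and
\begin{equation}\label{lorentz}
\Big|\,|\hat f(\kappa)|-\frac{\sqrt{2\eta}}{|k-\kappa|}\,\Big|\leq\frac{\sqrt{2\eta}}{\xi},\qquad\kappa>0 .
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{green} with $R=0$. For $w=u$ it reads $k^2-\bar k^2=-i(k+\bar k)|\beta|^2$, which is the first claim. For $w=\psi_j(\cdot,\kappa)$, $1\leq j\leq N$, it gives
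$$(k^2-\kappa^2)\hat f(\kappa)=-i(k+\kappa)S(\kappa)^*\beta-i(k-\kappa)\beta .$$
Since $S(\kappa)$ is unitary and $|k+\kappa|\geq\xi$, we obtain \eqref{lorentz}.
\end{proof}

\begin{lemma}\label{ce}
Each of {\rm(c)} and {\rm(d)} implies {\rm(e)}.
\end{lemma}

\begin{proof}
We first show that, for some $p\in[1,2)$ and all compactly supported $f\in L^2(\Gamma)$,
\begin{equation}\label{HY}
\|\hat f\|_{L^{p'}(0,\infty)}\leq C\|f\|_{L^p(\Gamma)} .
\end{equation}
Under (d) this is clear with $p=1$. Assume (c). For $\phi\in C_c^\infty(0,\infty)$ and $t>0$, define on the $j$-th lead
$$g_t(x)=t^{-1/2}e^{ix^2/4t}\phi(x/2t),\qquad\text{so that}\qquad\|g_t\|_{L^p}=2^{1/p}\,t^{\frac1p-\frac12}\|\phi\|_{L^p}.$$
Completing the square gives $\F g_t(k)=2\sqrt\pi\,e^{i\pi/4}e^{-itk^2}\phi_t(k)$, where $\phi_t=e^{i\partial^2/4t}\phi$ tends to $\phi$ in $L^2(\R)$ as $t\to\infty$. By \eqref{spec} and \eqref{lead},
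$$\langle e^{-itH}\Pac f,g_t\rangle=\frac{e^{-i\pi/4}}{\sqrt\pi}\int_0^\infty\Big(\hat f_j(k)\overline{\phi_t(-k)}+(S\hat f)_j(k)\overline{\phi_t(k)}\Big)dk .$$
Let $t\to\infty$ along a sequence provided by (c). Since $\phi$ vanishes on the negative axis, we get
$$\Big|\int_0^\infty(S\hat f)_j\,\overline\phi\,dk\Big|\leq C\|f\|_{L^p}\|\phi\|_{L^p}.$$
Duality and the unitarity of $S$ now give \eqref{HY}.

Next, take $f$ as in Lemma \ref{resstate}, with $\xi\geq2$ and $\eta\leq1$. By \eqref{lorentz}, $|\hat f(\kappa)|\geq(1-2^{-1/2})\eta^{-1/2}$ for $|\kappa-\xi|\leq\eta$. On the other hand $\|f\|_{L^p}\leq|K|^{\frac1p-\frac12}$. Thus \eqref{HY} yields $\eta^{\frac1{p'}-\frac12}\leq C$. As $p'>2$, this excludes \eqref{seq}.
\end{proof}

\subsection{Small times}
We say that \emph{the limit amplitudes are bounded} if $\bG(z,0)$ is bounded on $\{z\in\T^r:\bD(z,0)\neq0\}$. By \eqref{line} this open set has full measure in $\T^r$.

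\begin{lemma}\label{limitamp}
If {\rm(b)} holds, the limit amplitudes are bounded.
\end{lemma}

\begin{proof}
Fix a lead $j$ and an end $b$ of a finite edge $e$, and put $\gamma(z)=\bG_{bj}(z,0)$. Let $\varphi\in C_c^\infty(0,\ell_e)$ be nonnegative with integral one, and let $\Phi(\kappa)=\F\varphi(-\kappa)$. Fix $t\in(0,t_0]$ and $z\in\T^r$, and choose $k_\nu\to+\infty$ with $e^{ik_\nu\omega}\to z$. Define
$$g_\nu(x)=e^{-ik_\nu x}\varphi(x-2tk_\nu)\ \text{ on the $j$-th lead},\qquad f_\nu(y)=e^{ik_\nu y}\varphi(y)\ \text{ on }e,$$
with $y$ measured from $b$. Both functions have $L^1$ norm one.

We have $\F g_\nu\to0$ in $L^2(0,\infty)$ and $\F g_\nu(-k_\nu-\kappa)=e^{2itk_\nu\kappa}\Phi(\kappa)$. Hence, by \eqref{spec} and \eqref{lead},
$$\langle e^{-itH}\Pac g_\nu,f_\nu\rangle=\frac{e^{-itk_\nu^2}}{2\pi}\int_{-k_\nu}^\infty e^{-it\kappa^2}\Phi(\kappa)\Psi_\nu(\kappa)\,d\kappa+o(1),$$
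where
\begin{align*}
\Psi_\nu(\kappa)&=\overline{(\hat f_\nu)_j(k_\nu+\kappa)}\\
&=G_{bj}(k_\nu+\kappa)\Phi(\kappa)+G_{\bar bj}(k_\nu+\kappa)e^{i(k_\nu+\kappa)\ell_e}\Phi(-2k_\nu-\kappa).
\end{align*}
Extend $\Psi_\nu$ by zero for $\kappa\leq-k_\nu$. By Lemma \ref{spectral}, $\|\Psi_\nu\|_{L^2}^2\leq2\pi\|\varphi\|_{L^2}^2$. By \eqref{line}, $\Psi_\nu(\kappa)\to\gamma(ze^{i\kappa\omega})\Phi(\kappa)$ for almost every $\kappa$. The convergence therefore holds weakly in $L^2(\R)$, and (b) gives, for every $z\in\T^r$,
\begin{gather}
\int_\R|\gamma(ze^{i\kappa\omega})\Phi(\kappa)|^2d\kappa\leq2\pi\|\varphi\|_{L^2}^2,\label{s1}\\
\Big|\int_\R e^{-it\kappa^2}\Phi(\kappa)^2\gamma(ze^{i\kappa\omega})\,d\kappa\Big|\leq2\pi Ct^{-1/2}.\label{s2}
\end{gather}

Integrating \eqref{s1} in $z$ shows that $\gamma\in L^2(\T^r)$. Write $\gamma=\sum\gamma_nz^n$. As a function of $z$, the integral in \eqref{s2} has Fourier coefficients
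$$\gamma_n\sqrt{\frac{\pi}{it}}\int e^{i(n\cdot\omega+y)^2/4t}(\varphi*\varphi)(y)\,dy .$$
Let the support of $\varphi$ shrink to $0$. These coefficients converge in $\ell^2(\Z^r)$ by dominated convergence, and balls of $L^\infty(\T^r)$ are closed in $L^2(\T^r)$. We obtain
$$\Big\|\sum_n\gamma_ne^{i(n\cdot\omega)^2/4t}z^n\Big\|_{L^\infty(\T^r)}\leq2\sqrt\pi\,C,\qquad0<t\leq t_0 .$$
By Dirichlet's approximation theorem, there is a sequence $t\to0^+$ along which all the numbers $\omega_i\omega_l/4t$ tend to $0$ modulo $2\pi$. Along it the series converges to $\gamma$ in $L^2(\T^r)$. Hence $\gamma\in L^\infty(\T^r)$. Since $\gamma$ is continuous where $\bD(\cdot,0)\neq0$, the lemma follows.
\end{proof}

\begin{lemma}\label{never}
Suppose that the limit amplitudes are bounded and that {\rm(e)} fails. Then for no $t$ is $e^{-itH}\Pac$ bounded from $L^1(\Gamma)$ to $L^\infty(\Gamma)$.
\end{lemma}

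\begin{proof}
Take resonances $k=\xi-i\eta$ as in \eqref{seq}, dropping the index $\nu$, and let $u,f,\beta$ be as in Lemma \ref{resstate}. On each finite edge, the scalar product of the two exponentials in \eqref{form} is $O(1/\xi)$. So the amplitude vector $a$ of $u$ stays bounded, and $f\to0$ weakly in $L^2(K)$ by the Riemann--Lebesgue lemma.

We claim that $\eta=O(\xi^{-2})$. By \eqref{line}, choose a real $\kappa$ with $|\kappa-\xi|\leq\eta$ and $\bD(e^{i\kappa\omega},0)\neq0$. The matrix $\bS(e^{i\kappa\omega},0)$ is unitary. Hence there are a unit vector $c$ and a vector $a'=\bG(e^{i\kappa\omega},0)c$, bounded by hypothesis, such that
$$\binom{\beta/|\beta|}{a'}=\bs(0)\binom{c}{T(\kappa)a'}.$$
Since $\sigma(k)=\bs(0)+O(1/\xi)$ and $T(k)=T(\kappa)+O(\eta)$, system \eqref{system} for $u$ gives
$$\binom{\beta}{a}=\bs(0)\binom{0}{T(\kappa)a}+O(\eta+1/\xi).$$
Take the scalar product of these two relations. As $\bs(0)$ and $T(\kappa)$ are unitary, the terms $\langle a,a'\rangle$ cancel, and there remains
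$$\sqrt{2\eta}=|\beta|=O(\eta+1/\xi).$$
Since $\eta\to0$, the claim follows.

Fix $t$, and consider the interval $J=[\xi-2\eta,\xi+2\eta]$. By \eqref{lorentz}, the mass of $J$ for the measure $\frac1{2\pi}|\hat f(\kappa)|^2d\kappa$ tends to $\frac2\pi\arctan2>\frac12$. The total mass is at most one. On $J$ we have $t\kappa^2=t\xi^2+o(1)$, because $\xi\eta\to0$. Therefore \eqref{spec} gives
$$\liminf|\langle e^{-itH}\Pac f,f\rangle|\geq\tfrac4\pi\arctan2-1>0 .$$
Thus $\mathbf 1_Ke^{-itH}\Pac\mathbf 1_K$ is not compact on $L^2(K)$. If it were bounded from $L^1$ to $L^\infty$, it would have a bounded kernel on $K\times K$ and would be Hilbert--Schmidt.
\end{proof}

\subsection{The end of the proof}
By Lemmas \ref{ef} and \ref{fa}, (e) implies (f), and (f) implies (a) and (d). Clearly (a) implies (b) and (c). By Lemma \ref{ce}, each of (c) and (d) implies (e). Finally, (b) implies (e) by Lemmas \ref{limitamp} and \ref{never}. Theorem \ref{thmain} is proved. \qed

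\section{Proof of Theorem \ref{thdelta}}\label{delta}

\subsection{The graphs that always disperse}\label{pos}
Consider a solution $u$ of a problem with $\delta$-couplings which vanishes on the leads. Call an edge \emph{active} if $u$ is not identically zero on it. Then
\begin{equation}\label{active}
\text{a vertex that carries exactly one end of an active edge is a leaf.}
\end{equation}
Indeed, at any other such vertex, continuity gives $u=0$ and the $\delta$ condition then gives $u'=0$ on that edge, which would not be active.

Let $\Gamma$ be a tree with at most one leaf. If $u\neq0$, the active edges form a nonempty finite forest. It has at least two extremal vertices, which contradicts \eqref{active}. Applied to the model problem, this shows that $\bD(z,0)\neq0$ on $\T^r$, so (f) holds. Applied to $H$, it shows that there is no eigenvalue in $[0,\infty)$.

Now let $\Gamma$ have no leaf, and let its only cycle be a loop based at $v$. The exchange of the two ends of the loop commutes with $\bs(h)$ and with $\bT(z)$. So the space $X\subset\C^{2m}$ of vectors that it fixes contains the range of $\bs_{10}$ and is invariant under $\bs_{11}\bT$. Consequently
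$$\bG=\big((I-\bs_{11}\bT)|_X\big)^{-1}\bs_{10},$$
and (f) holds provided that $I-\bs_{11}(0)\bT(z)$ is injective on $X$ for all $z\in\T^r$.

An element of $X$ in its kernel gives a solution $u$ of the model problem which vanishes on the leads and is symmetric about the midpoint of the loop. The active edges other than the loop form a forest. If it were nonempty, it would have an extremal vertex different from $v$, contrary to \eqref{active}. So $u$ is supported on the loop. Since $v$ carries another edge, $u(v)=0$. The two derivatives at $v$ along the loop are equal by symmetry and add up to zero. Hence $u=0$, and part (1) is proved.

\subsection{An orthogonality relation}
Assume from now on that the lengths are rationally independent and that \eqref{disp} holds. We may take $\omega=(\ell_e)_e$, so that the lengths $\theta_e$ of the model problem can be chosen freely.

\begin{lemma}\label{orth}
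Let $h$ be real and small enough, possibly zero. For any lengths $\theta_e>0$ and any $c\in\C^N$, the model problem has a solution $\psi$ with incoming amplitudes $c$ such that
\begin{equation}\label{fgr}
\psi\,\overline u+\psi'\,\overline{u'}=0\quad\text{on every edge},
\end{equation}
for every solution $u$ that vanishes on the leads.
\end{lemma}

\begin{proof}
By Theorem \ref{thmain}, $\bG(e^{i\theta},h)$ is smooth in $\theta$ for small $h$. It satisfies $(I-W)\bG=\bs_{10}$, where $W=\bs_{11}(h)\bT(e^{i\theta})$. Let $\psi$ be the solution with amplitudes $a=\bG c$. Let $\Pi_e$ be the projection on the two ends of $e$. Since $\partial_{\theta_e}W=iW\Pi_e$, differentiation gives
$$(I-W)\,\partial_{\theta_e}a=iW\Pi_ea .$$
The amplitude vector $w$ of $u$ satisfies $Ww=w$. As $W$ is a contraction, also $W^*w=w$. Taking the scalar product with $w$ gives $\langle\Pi_ea,w\rangle=0$. By \eqref{form}, the left side of \eqref{fgr} equals $2\langle\Pi_ea,w\rangle$ on $e$.
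\end{proof}

\subsection{The other graphs}
Let $\mu$ be the number of independent cycles plus the number of leaves. For a graph as in part (2), either $\mu\geq2$, or there is no leaf and a unique cycle, which has at least two vertices. In each case we contradict Lemma \ref{orth}.

\subsubsection{The case $\mu\geq2$}
Here $\Gamma$ is not a half-line, so each leaf is joined by a finite \emph{pendant} edge to a vertex that is not a leaf. Choose a spanning tree on the set $V_0$ of vertices that are not leaves. The finite edges outside this tree are the pendant edges and the \emph{chords}, and there are $\mu$ of them.

Take $h=0$, so that the leaves carry Neumann or Dirichlet conditions and the other vertices carry Kirchhoff conditions. Give length $2\pi$ to the edges of the tree and $\pi$ to the chords. Give a pendant edge length $\pi/2$ if its leaf is Neumann and $\pi$ if it is Dirichlet, and parametrize it from its end in $V_0$.

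Any solution takes the same value at all vertices of $V_0$. Any one chord or pendant edge forces this value to be zero. So the solutions are the functions equal to $s_e\sin x$ on each edge $e$, with zero sum of derivatives at each vertex of $V_0$. To these sums, an edge of the tree contributes $s_e$ at one end and $-s_e$ at the other. A chord contributes $s_e$ at both ends, and a pendant edge or a lead contributes $s_e$ once. On a tree, a flow with prescribed divergence exists exactly when the total divergence is zero. Hence given coefficients outside the tree extend to a solution if and only if
\begin{equation}\label{flow}
2\sum_{\rm chords}s_e+\sum_{\rm pendant}s_e+\sum_{\rm leads}s_e=0 .
\end{equation}

Since $\mu\geq2$, each chord and each pendant edge is therefore active for some solution $u$ that vanishes on the leads. By \eqref{fgr}, the solution $\psi$ of Lemma \ref{orth} vanishes on all chords and pendant edges. The incoming amplitude of $s\sin x$ is $is/2$, so \eqref{flow} applied to $\psi$ gives $\sum_jc_j=0$. But $c$ is arbitrary, a contradiction.

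\subsubsection{The case of one cycle with at least two vertices}
Removing the edges of the cycle splits $\Gamma$ into trees $\Gamma_v$, one for each vertex $v$ of the cycle. Let $N_v$ be the number of leads of $\Gamma_v$, and $\alpha_v$ the sum of its strengths. If $N_v=0$, then $\Gamma_v=\{v\}$, because there is no leaf. In that case $v$ has degree two, so $\alpha_v\neq0$. Fix a small $h\neq0$. Then $N_v+ih\alpha_v\neq0$ for every $v$.

Give length $2\pi$ to all finite edges, and orient those of the cycle consistently. Every solution has the form $y\cos x+s_e\sin x$, with the same $y\in\C$ on all edges. The function equal to $\sin x$ on the cycle and to zero elsewhere is a solution. By \eqref{fgr}, the solution $\psi$ of Lemma \ref{orth} has $s_e=0$ on the cycle.

Add the $\delta$ conditions satisfied by $\psi$ at all the vertices of $\Gamma_v$. The finite edges cancel, so the sum of the $s_j$ over the leads of $\Gamma_v$ is $h\alpha_vy$. Since $c_j=(y+is_j)/2$, we obtain
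$$2\sum_{j\text{ lead of }\Gamma_v}c_j=(N_v+ih\alpha_v)\,y\qquad\text{for every vertex $v$ of the cycle.}$$
Take $c=\mathbf e_1$. The tree containing the first lead gives $y\neq0$, and any other tree gives $y=0$. This contradiction completes the proof of Theorem \ref{thdelta}. \qed

\section{Appendix: general couplings}\label{gen}

We prove the three parts of Theorem \ref{thgen} in turn.

\begin{proof}[Proof of {\rm(1)}]
The matrix $\sigma$ is constant and $r\leq1$. So $D$ is a nonzero Laurent polynomial in a single exponential $e^{ik\omega_1}$, or a constant. Its zeros lie on finitely many horizontal lines, and (e) holds.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
Let $\Lambda$ be the direct sum of the $\Lambda_v$, written in blocks as in \eqref{system}. By assumption $\Lambda_{10}\neq0$. We have
$$\bs(h)=(I-ih\Lambda)(I+ih\Lambda)^{-1}=I-2ih\Lambda+O(h^2).$$
Thus $\bG(z,0)=0$ wherever $\bD(z,0)\neq0$, and the limit amplitudes are bounded. By Lemmas \ref{ef} and \ref{never}, it suffices to show that (f) fails.

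If (f) held, differentiating $(I-\bs_{11}\bT)\bG=\bs_{10}$ at $h=0$ would give
$$(I-\bT(z))\,\partial_h\bG(z,0)=-2i\Lambda_{10},\qquad z\in\T^r .$$
Let $b,\bar b$ be the ends of a finite edge $e$. At $z=e^{ik\omega}$ with $e^{ik\ell_e}=1$, the rows $b$ and $\bar b$ of $I-\bT(z)$ are opposite. With $e^{ik\ell_e}=-1$ they are equal. So the rows $b$ and $\bar b$ of $\Lambda_{10}$ are both opposite and equal, and they vanish. As $e$ is arbitrary, $\Lambda_{10}=0$, a contradiction.
\end{proof}

In particular, let $\Gamma$ be a tree without leaves that has a finite edge, and let each $\Lambda_v$ be positive definite with no zero entry. This is an open set of couplings, and $H\geq0$. An eigenfunction would vanish on the leads, and \eqref{active} remains valid because the entries of $\Lambda_v$ are nonzero. So $H$ has no eigenvalue. Nevertheless \eqref{disp} fails for all lengths.

\begin{proof}[Proof of {\rm(3)}]
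By \eqref{normal}, at $h=0$ the vector $U$ ranges over the same subspace as for $H$, and $U'$ is required to be orthogonal to that subspace. If $(M_j)_{12}\neq0$, the values $u(x_j^\pm)$ are unconstrained, so the limit coupling is the Neumann condition on both sides of $x_j$. If $(M_j)_{12}=0$, the limit coupling is obtained by replacing $M_j$ with its diagonal part. It then transmits the Cauchy data bijectively.

Suppose that at most one point is of the first kind. A solution of the model problem at $h=0$ that vanishes on both leads vanishes everywhere, as one sees by propagating from both sides. Hence $\bD(\cdot,0)\neq0$ on $\T^r$, and (f) holds.

Suppose that two points are of the first kind. The operator with the limit couplings then has a direct summand on the bounded interval between them, and this summand has an eigenvalue $\kappa^2>0$. Thus $\bD(z_0,0)=0$ for $z_0=e^{i\kappa\omega}$. Choose $k_\nu\to+\infty$ with $e^{ik_\nu\omega}\to z_0$. Then $D(k_\nu+\zeta)\to\bD(z_0e^{i\zeta\omega},0)$ locally uniformly in $\zeta\in\C$. By \eqref{line} and Hurwitz's theorem, $D$ has zeros $k_\nu+o(1)$.

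These zeros are not in the upper half-plane. Nor are they real: a real zero would give a nonzero solution vanishing on the leads, which is impossible because the $M_j$ are invertible. They are therefore resonances satisfying \eqref{seq}, and \eqref{disp} fails by Theorem \ref{thmain}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACFN} R. Adami, C. Cacciapuoti, D. Finco and D. Noja, \emph{Fast solitons on star graphs}, Rev. Math. Phys. 23 (2011), 409--451.

\bibitem{AS} R. Adami and A. Sacchetti, \emph{The transition from diffusion to blow-up for a nonlinear Schr\"odinger equation in dimension 1}, J. Phys. A 38 (2005), 8379--8392.

\bibitem{AAN1} F. Ali Mehmeti, K. Ammari and S. Nicaise, \emph{Dispersive effects for the Schr\"odinger equation on the tadpole graph}, J. Math. Anal. Appl. 448 (2017), 262--280.

\bibitem{AAN2} F. Ali Mehmeti, K. Ammari and S. Nicaise, \emph{Dispersive effects for the Schr\"odinger equation on finite metric graphs with infinite ends}, arXiv:2310.16628.

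\bibitem{BI1} V. Banica and L. I. Ignat, \emph{Dispersion for the Schr\"odinger equation on networks}, J. Math. Phys. 52 (2011), 083703.

\bibitem{BI2} V. Banica and L. I. Ignat, \emph{Dispersion for the Schr\"odinger equation on the line with multiple Dirac delta potentials and on delta trees}, Anal. PDE 7 (2014), 903--927.

\bibitem{BG} F. Barra and P. Gaspard, \emph{On the level spacing distribution in quantum graphs}, J. Stat. Phys. 101 (2000), 283--319.

\bibitem{BK} G. Berkolaiko and P. Kuchment, \emph{Introduction to quantum graphs}, Math. Surveys Monogr. 186, Amer. Math. Soc., 2013.

\bibitem{CT} Y. Colin de Verdi\`ere and F. Truc, \emph{Topological resonances on quantum graphs}, Ann. Henri Poincar\'e 19 (2018), 1419--1438.

\bibitem{DH} K. Datchev and J. Holmer, \emph{Fast soliton scattering by attractive delta impurities}, Comm. Partial Differential Equations 34 (2009), 1074--1113.

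\bibitem{DDL} R. Duboscq, \'E. Durand-Simonnet and S. Le Coz, \emph{Dispersion for the Schr\"odinger equation on the line with short-range array of delta potentials}, arXiv:2603.05098.

\bibitem{DMW} V. Duch\^ene, J. L. Marzuola and M. I. Weinstein, \emph{Wave operator bounds for one-dimensional Schr\"odinger operators with singular potentials and applications}, J. Math. Phys. 52 (2011), 013505.

\bibitem{GI} A. Grecu and L. I. Ignat, \emph{The Schr\"odinger equation on a star-shaped graph under general coupling conditions}, J. Phys. A 52 (2019), 035202.

\bibitem{Ig} L. I. Ignat, \emph{The dispersion property for Schr\"odinger equations}, arXiv:1411.5659.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KS} V. Kostrykin and R. Schrader, \emph{Kirchhoff's rule for quantum wires}, J. Phys. A 32 (1999), 595--630.

\bibitem{KSa} H. Kova\v r\'ik and A. Sacchetti, \emph{A nonlinear Schr\"odinger equation with two symmetric point interactions in one dimension}, J. Phys. A 43 (2010), 155205.

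\bibitem{LZ} M. Lee and M. Zworski, \emph{A Fermi golden rule for quantum graphs}, J. Math. Phys. 57 (2016), 092101.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton Univ. Press, 1993.

\end{thebibliography}

\end{document}
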